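\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\dif}{{\rm d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fit}{{\rm fit}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Weak dispersive shocks in Hamiltonian PDEs and the failure of fitting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Whitham's modulation theory, a dispersive shock is a centered fan of periodic waves joining harmonic waves to a solitary wave. For non-integrable equations the existence of such fans is usually postulated, and their edges are located by two rules, the Gurevich--Meshcherkin jump relation and El's fitting method. Whether these rules are exact has been an open question. We answer it for quasilinear Korteweg--de Vries equations and for Euler--Korteweg systems. Near any genuinely nonlinear state, we prove that weak dispersive shocks exist and are unique, and that both rules are false in general. The fitted edge speeds are correct up to second order in the size of the jump, and wrong at third order. For scalar equations the leading error is explicit, and is proportional to a known obstruction to integrability. The Riemann invariant that was thought to be conserved has a jump of fourth order, with an explicit coefficient. Among defocusing Schr\"odinger equations with a power nonlinearity, this coefficient vanishes only for the cubic one. The proofs rest on a description of the Hessian of the action that is uniform from the harmonic limit to the soliton limit.
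\end{abstract}

\tableofcontents

\section{Introduction}

When a compressive jump is regularized by dispersion, it is expected to spread into an oscillatory zone. Gurevich and Pitaevskii \cite{GP} described this zone for the Korteweg--de Vries (KdV) equation as a centered rarefaction wave of Whitham's modulated equations \cite{Whitham}. The amplitude of the oscillations vanishes at one edge of the fan and their wavelength is infinite at the other. Such a fan is called a \emph{dispersive shock}. Their construction, like its extensions to other integrable equations, uses the fact that the modulated equations are diagonal in suitable coordinates.

For non-integrable equations one relies on two rules instead. The first was conjectured by Gurevich and Meshcherkin \cite{GM}. It says that the states on the two sides of a dispersive shock share a Riemann invariant of the dispersionless system. The second is the \emph{fitting method} of El \cite{El}, which gives the speeds of the two edges through an ordinary differential equation (ODE) built from the linear dispersion relation. In \cite{El} both rules are presented as consequences of the modulated equations, by an argument on characteristics. They agree well with simulations and have become standard tools, see \cite{Hoefer,EH,Kamchatnov} and, for a recent application, \cite{CKBR}. The existence of the fan is taken as a hypothesis, for instance Assumption A5 in \cite{Hoefer}.

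Benzoni-Gavage, Mietka and Rodrigues \cite{BMR21} single out the validity of El's approach as one of the key problems of the field. They observe that it infers properties of a curve crossing the set of periodic waves from computations made on the boundary of that set, which seems hard to justify for a non-diagonal system. The closest result we know of is due to Congy, El, Gavrilyuk, Hoefer and Shyue \cite{CEGHS}. For the Serre--Green--Naghdi equations, they show that the ODE used by El at the soliton edge agrees with the true soliton limit of the modulated equations only up to second order in amplitude. This compares two computations on the boundary. It does not tell whether either of them gives the edge of the fan, and it leaves aside the harmonic edge and the jump relation. Let us also mention that the first correction to the KdV fan was obtained formally by Marchant and Smyth \cite{MarchantSmyth}, through a near-identity transformation in the spirit of Kodama \cite{Kodama}.

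\bigskip

The purpose of this paper is to construct the fan and compare it with the two rules. We prove that dispersive shocks of small strength $\eps$ exist and are unique, for quasilinear KdV equations and Euler--Korteweg systems. To our knowledge this had not been proved for any non-integrable equation. We then show that the rules are not exact. For instance, consider
\begin{equation}\label{eq:gkdv}
v_t+a(v)v_x+v_{xxx}=0\,,\qquad a'>0\,,
\end{equation}
with a jump from $v_h=v_s+\eps$ on the left to $v_s$ on the right. The speeds of the harmonic edge and of the soliton edge turn out to be
\begin{equation}\label{eq:gkdvspeeds}
\begin{aligned}
\sigma_h&=2a(v_s)-a(v_h)+\gamma_h\,a'''(v_s)\,\eps^3+\OO(\eps^4)\,,\\
\sigma_s&=\tfrac13a(v_s)+\tfrac23a(v_h)+\gamma_s\,a'''(v_s)\,\eps^3+\OO(\eps^4)\,,
\end{aligned}
\end{equation}
where $\gamma_h$ and $\gamma_s$ are positive universal constants. The fitting method gives only the first two terms on each line. For Euler--Korteweg systems we find that the Riemann invariant has a jump of order $\eps^4$, whereas its jump across a classical shock is of order $\eps^3$. The smallness of these errors is consistent with the practical success of the rules.

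\bigskip

Our starting point is an idea of Benzoni-Gavage, Mietka and Rodrigues \cite{BMR20}, developed for another problem, the co-periodic stability of periodic waves. They desingularize the action integral by factoring out the roots of the profile equation. They then read its Hessian in a basis adapted to a constant indefinite quadratic form, so that entries of different sizes come apart. In \cite{BMR20,BMR21} this is done in the harmonic limit and in the soliton limit separately, and the construction of dispersive shocks is left for later work. Here we need a single basis that serves along the whole fan. We take the one given by Whitham's Riemann invariants for KdV. It is orthogonal for the constant form whatever the equation, and the Hessian has simple exact entries in it. Characteristic speeds collide at both edges, but the off-diagonal entries are small compared with the gaps between them. This makes weak dispersive shocks a regular perturbation of the KdV one.

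All our results concern the modulated equations, which is the setting in which the two rules are derived in \cite{El,Hoefer}. We do not prove that solutions of the PDEs converge to these fans, and we do not construct strong shocks.

\bigskip

Section~\ref{s:framework} contains the framework and the statements. In Section~\ref{s:asymptotics} we analyze the characteristic fields of the modulated equations, uniformly up to both edges. The theorems are proved in Section~\ref{s:proofs}. Elementary facts on elliptic integrals are left to the Appendix.

\section{Framework and main results}\label{s:framework}

\subsection{Equations, periodic waves and action integral}

Let $e(v,v_x)=\frac12\kappa(v)v_x^2+f(v)$, with $f$ and $\kappa>0$ smooth, and let $\delta e=f'-\kappa v_{xx}-\frac12\kappa'v_x^2$ be its variational derivative. We consider the quasilinear KdV equation
$$v_t=(\delta e)_x\qquad(\text{case }N=1)\,,$$
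and the Euler--Korteweg system in mass Lagrangian coordinates
$$v_t=u_x\,,\quad u_t=(\delta e)_x\qquad(\text{case }N=2)\,.$$
Their smooth solutions satisfy the conservation of impulse, respectively
\begin{equation}\label{eq:impulse}
(\tfrac12v^2)_t=(v\,\delta e+\tfrac12\kappa v_x^2-f)_x\,,\qquad
(uv)_t=(\tfrac12u^2+v\,\delta e+\tfrac12\kappa v_x^2-f)_x\,.
\end{equation}

\begin{assumption}\label{as:main}
The reference state $v_*$ is such that $f'''(v_*)<0$, and also $f''(v_*)>0$ if $N=2$.
\end{assumption}

The dispersionless speed is $a=-f''$ if $N=1$ and $a=\sqrt{f''}$ if $N=2$. The case $f'''(v_*)>0$ reduces to ours by changing the sign of the unknowns. When $N=2$ we consider waves going to the right. The others are obtained by $(x,u)\mapsto(-x,-u)$.

A traveling wave of speed $c$ satisfies
\begin{equation}\label{eq:profile}
\tfrac12\kappa(v)v_x^2=Z(v):=f(v)+p(v)\,,\qquad \delta e=-p'(v)\,,
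\end{equation}
where $p$ belongs to the space $\mathcal P$ of polynomials of degree at most two. We have $p''=c$ if $N=1$. If $N=2$, then $p''=-c^2$ and $u+cv$ is an arbitrary constant.

Given $v_1\leq v_2\leq v_3$ near $v_*$, we take for $-p$ the interpolation polynomial of $f$ at these points. Then
$$Z=RF\,,\qquad R(v):=(v-v_1)(v-v_2)(v_3-v)\,,\qquad F(v):=-f[v_1,v_2,v_3,v]\,,$$
where the divided difference $F$ is positive and smooth in its four arguments. Primes on $R$, $F$ and related functions denote derivatives in $v$. If the roots are distinct, they are local coordinates on $\mathcal P$, and \eqref{eq:profile} has a periodic solution oscillating between $v_2$ and $v_3$. Every periodic wave with values near $v_*$ and speed near $a(v_*)$ arises in this way, because $Z$ is then close to a function with a triple root.

We denote by $\Xi$ the period and by $\av{\cdot}$ the mean over a period, and we set $\bar v=\av v$, $\bar u=\av u$, $V=\av{(v-\bar v)^2}$. The action integral and its differential are
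\begin{equation}\label{eq:action}
\Theta(p)=2\int_{v_2}^{v_3}\sqrt{2\kappa Z}\,\dif v=\Xi\av{\kappa v_x^2}\,,\qquad
\Theta'(p)\,q=\Xi\av{q}\quad(q\in\mathcal P)\,.
\end{equation}

\subsection{Dispersive shocks and fitting rules}

The \emph{modulated equations} consist of $(1/\Xi)_t+(c/\Xi)_x=0$, of the averaged PDEs, and of the average of \eqref{eq:impulse}, see \cite{Whitham,BNR}.

In the harmonic limit $v_2=v_3$ and in the soliton limit $v_1=v_2$, the function $Z$ has a double root $w$ and a simple root $n$. With $K:=-Z''(w)/\kappa(w)$, the limiting speed is
$$c(w,K)=a(w)-\kappa(w)K\quad(N=1)\,,\qquad c(w,K)=\sqrt{a(w)^2+\kappa(w)K}\quad(N=2)\,.$$
In the harmonic limit $K=k^2$, where $k=2\pi/\Xi$ is the wavenumber, and the group velocity is $\partial_k(kc)=c+2K\partial_Kc$. In the soliton limit $K=-\tilde k^2$, where $\tilde k$ is the conjugate wavenumber of \cite{El}.

\begin{definition}
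A \emph{dispersive shock} is a $C^1$ family of periodic waves, parametrized with nonvanishing derivative by $\sigma=x/t$ in an open interval with endpoints $\sigma_h$ and $\sigma_s$, that solves the modulated equations and whose parameters have limits at both endpoints, of the following kind.
\begin{itemize}
\item At $\sigma_h$ we have $v_1<v_2=v_3=:v_h$, and $\sigma_h$ is the group velocity.
\item At $\sigma_s$ we have $v_s:=v_1=v_2<v_3$, and $\sigma_s$ is the speed of the solitary wave.
\end{itemize}
The simple roots at the two edges are denoted by $n_h$, $n_s$, and the limits of $\bar u$ by $u_h$, $u_s$.
\end{definition}

The Gurevich--Meshcherkin relation, for $N=2$, reads
\begin{equation}\label{eq:GM}
u_h-u_s+\int_{v_s}^{v_h}a(v)\,\dif v=0\,.
\end{equation}
El's method uses the ODE $\dif k/\dif w=\partial_w(kc)/(a-\partial_k(kc))$ and its analogue for $\tilde k$. In terms of $K$ they are the same equation,
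\begin{equation}\label{eq:El}
\frac{\dif K}{\dif w}=\frac{2K\partial_wc}{a-c-2K\partial_Kc}=-(1-\chi)\,\frac{f'''+\kappa'K}{\kappa}\,,
\end{equation}
with $\chi=1/3$ if $N=1$ and $\chi=c/(a+2c)$ if $N=2$. The fitted speed $\sigma_h^\fit$ is the value of $c+2K\partial_Kc$ at $w=v_h$, for the solution of \eqref{eq:El} that vanishes at $v_s$. The fitted speed $\sigma_s^\fit$ is the value of $c$ at $w=v_s$, for the solution that vanishes at $v_h$.

\subsection{Statements}

Assumption~\ref{as:main} is in force throughout, and $\eps:=v_h-v_s$.

\begin{theorem}\label{thm:existence}
There are open intervals $J'\subset J$ containing $v_*$ with the following property. For $v_s<v_h$ in $J'$, and any $u_s$ if $N=2$, there is exactly one dispersive shock with these data whose roots stay in $J$. There is none if $v_h\leq v_s$. The quantities $\sigma_h$, $\sigma_s$ and $u_h-u_s$ are smooth in $(v_s,\eps)$ up to $\eps=0$, and
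$$\sigma_h=a(v_s)-a'(v_s)\eps+\OO(\eps^2)\,,\qquad \sigma_s=a(v_s)+\tfrac23a'(v_s)\eps+\OO(\eps^2)\,.$$
\end{theorem}

\begin{notation}\label{not:constants}
For $0\leq m<1$, let $L(m)=\frac12\int_0^1\big(t(1-t)(1-mt)\big)^{-1/2}\dif t$ be the complete elliptic integral of the first kind. Let $t_h(m)$ and $t_s(m)$ be the means of $t\in(0,1)$ for the weights
$$\sqrt{t(1-t)/(1-mt)}\qquad\text{and}\qquad\sqrt{(1-t)(1-mt)/t}$$
respectively. We set
\begin{gather*}
I_h=\int_0^1m(1-m)\,t_h\,\dif m\,,\qquad I_s=\int_0^1m^2\,t_s\,\dif m\,,\\
\gamma_h=\tfrac4{15}(1-3I_h)\,,\qquad\gamma_s=\tfrac2{45}(1-6I_s)\,,\\
\Gamma=\frac49\int_0^1\!\!\int_0^1\frac{m^2L''(m)}{L'(m)^2}\sqrt{t(1-t)(1-mt)}\,\dif t\,\dif m\,.
\end{gather*}
\end{notation}

We check in the Appendix that
\begin{equation}\label{eq:bounds}
\tfrac{14}{75}\leq\gamma_h\leq\tfrac15\,,\qquad\tfrac1{45}\leq\gamma_s\leq\tfrac2{75}\,,\qquad0<\Gamma<\infty\,.
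\end{equation}

\begin{theorem}\label{thm:speeds}
Let $Q:=\kappa^{-1/3}$ and
$$\Omega:=\frac{Qf^{(5)}+5Q'f^{(4)}+10Q''f'''}{Qf'''}\,.$$
For $i=h$ and $i=s$, the shocks of Theorem~\ref{thm:existence} satisfy
$$\sigma_i-\sigma_i^\fit=\big(\gamma_i\,a'(v_s)\,\Omega(v_s)+\omega_i\big)\,\eps^3+\OO(\eps^4)\,.$$
\begin{itemize}
\item If $N=1$, then $\omega_i=0$.
\item If $N=2$, then $\omega_i$ is determined by $f$, $\kappa(v_s)$ and $\kappa'(v_s)$. Once these are given, the coefficient of $\eps^3$ thus vanishes for only one value of $\kappa''(v_s)$.
\item If $N=1$, and $Q$ and $Qf$ are polynomials of degrees at most two and four, then $\sigma_i=\sigma_i^\fit$.
\end{itemize}
\end{theorem}

The equations in the last item form one of the integrable families in the classification of Meshkov and Sokolov \cite{MeshkovSokolov}. For quadratic $Q$, the numerator of $\Omega$ appears there as their third integrability condition. For \eqref{eq:gkdv} we have $a'\Omega=a'''$ and $\dif K/\dif w=\frac23a'$. This gives \eqref{eq:gkdvspeeds} and the following.

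\begin{corollary}
For \eqref{eq:gkdv}, either one of the fitted speeds is exact for all weak shocks with states in an interval if and only if $a$ is a polynomial of degree at most two there, that is, for the KdV, modified KdV and Gardner equations.
\end{corollary}

\begin{theorem}\label{thm:jump}
If $N=2$, the shocks of Theorem~\ref{thm:existence} satisfy
$$u_h-u_s+\int_{v_s}^{v_h}a(v)\,\dif v=\frac{\Gamma}{16}\,\frac{(f''')^2}{a^3}\left(\frac{f^{(4)}}{f'''}-\frac{\kappa'}{\kappa}\right)\eps^4+\OO(\eps^5)\,,$$
the coefficient being evaluated at $v_s$. In particular, \eqref{eq:GM} can hold for all weak shocks only if $f'''/\kappa$ is constant.
\end{theorem}

\begin{remark}
The fluid form of $i\psi_t+\frac12\psi_{xx}=|\psi|^{2\mu}\psi$, $\mu>0$, has $\kappa=1/(4v^4)$ and $f=v^{-\mu}/(\mu+1)$, where $v=|\psi|^{-2}$. The parenthesis in Theorem~\ref{thm:jump} equals $(1-\mu)/v_s$, so that \eqref{eq:GM} fails for every $\mu\neq1$. The choice of coordinates plays no role here. The Eulerian and Lagrangian modulated equations are equivalent \cite{BNR}, and the ray $\sigma$ becomes the Eulerian ray $\bar u+\sigma\bar v$, whose differential is $\bar v\,\dif\sigma$.
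\end{remark}

\begin{corollary}\label{cor:GP}
The Gurevich--Pitaevskii problem is solvable for small jumps. That is, any two nearby states with $v$ close to $v_*$ are joined by at most $N$ centered waves, each of which is a dispersive shock or a rarefaction wave of the dispersionless equations.
\end{corollary}

\section{Uniform asymptotics of the modulated equations}\label{s:asymptotics}

\subsection{Reduction to a pair of quadratic forms}

Let a dot denote the derivative along a curve of periodic waves, $\dot p$ being the polynomial with differentiated coefficients. By \eqref{eq:profile} and $u-\bar u=-c(v-\bar v)$, the modulated equations for functions of $\sigma=x/t$ consist of
\begin{equation}\label{eq:waves}
(c-\sigma)\dot\Xi=\Xi\dot c
\end{equation}
together with, if $N=1$,
\begin{equation}\label{eq:mod1}
(\sigma-c)\dot{\bar v}=\dot p'(\bar v)\,,\qquad\tfrac12(c-\sigma)\dot V+\tfrac12V\dot c=\dot p(\bar v)\,,
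\end{equation}
and, if $N=2$, the equation $\dot{\bar u}=-\sigma\dot{\bar v}$ and
\begin{equation}\label{eq:mod2}
(c^2-\sigma^2)\dot{\bar v}=\dot p'(\bar v)\,,\qquad\sigma(cV)^{\cdot}-(c^2V)^{\cdot}=\dot p(\bar v)\,.
\end{equation}
For $q,r\in\mathcal P$, the expression
$$g(q,r):=qr''+q''r-q'r'$$
does not depend on $v$, and $-g(q,q)$ is the discriminant of $q$. Up to its sign, $g$ is the constant form used in \cite{BMR20} for $N=1$. We set
\begin{gather*}
(\beta,\tau):=(0,\,c-\sigma)\ \text{ if }N=1\,,\qquad(\beta,\tau):=\Big(\frac1{4c^2},\,2c(\sigma-c)\Big)\ \text{ if }N=2\,,\\
\B(q,r):=\Theta''(q,r)-\beta\,\Xi\,\big(\av{q'r'}-\vartheta\av{q'}\av{r'}\big)\,.
\end{gather*}

\begin{lemma}\label{lem:pencil}
Assume $\sigma\geq0$ if $N=2$. Equation \eqref{eq:waves} together with \eqref{eq:mod1} or \eqref{eq:mod2} is equivalent to
\begin{equation}\label{eq:pencil}
\tau\,\B(\dot p,q)=\Xi\,g(\dot p,q)\quad\text{for all }q\in\mathcal P\,,\qquad\vartheta=\frac{\beta\tau}{1+\beta\tau}\,.
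\end{equation}
Moreover $|\vartheta|\leq1$.
\end{lemma}

\begin{proof}
Take $q=1$, $v-\bar v$ and $\frac12(v-\bar v)^2$, with $\bar v$ frozen. By \eqref{eq:action}, $\Theta''(\dot p,q)$ equals $\dot\Xi$, $\Xi\dot{\bar v}$ and $\frac12(\Xi V)^\cdot$, while $g(\dot p,q)$ equals $\dot p''$, $-\dot p'(\bar v)$ and $\dot p(\bar v)$. Since $\beta\tau(1-\vartheta)=\vartheta$, \eqref{eq:pencil} amounts to
$$\tau\dot\Xi=\Xi\dot p''\,,\qquad\tau\dot{\bar v}=-(1-\vartheta)\dot p'(\bar v)\,,\qquad\tfrac12\tau\dot V+(\tfrac12-\beta\tau)V\dot p''=\dot p(\bar v)\,.$$
It remains to substitute $\dot p''=\dot c$, $\vartheta=0$ if $N=1$, and $\dot p''=-2c\dot c$, $\vartheta=(\sigma-c)/(\sigma+c)$ if $N=2$.
\end{proof}

\subsection{The Hessian of the action in an orthogonal basis}

\begin{notation}
Whenever $i,j,k$ appear together as indices, $\{i,j,k\}=\{1,2,3\}$. We set
\begin{gather*}
\pi_k=(v-v_i)(v-v_j)\,,\qquad D_k=\pi_k(v_k)\,,\qquad q_k=\pi_i+\pi_j-\pi_k=(v-v_k)^2-D_k\,,\\
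\ell=v_3-v_1\,,\qquad m=(v_3-v_2)/\ell\,,\qquad y=\sqrt{2\kappa/F}\,,\qquad b=2y/F\,,
\end{gather*}
and, with the change of variable $v=v_3-m\ell t$,
\begin{equation}\label{eq:bracket}
[\phi]:=\int_{v_2}^{v_3}\frac{\phi\,\dif v}{\sqrt R}=\frac1{\sqrt\ell}\int_0^1\frac{\phi\,\dif t}{\sqrt{t(1-t)(1-mt)}}\,.
\end{equation}
\end{notation}

Thus $\Xi=[y]$ and $\Xi\av\phi=[y\phi]$. The harmonic limit is $m=0$ and the soliton limit is $m=1$. Evaluating $g$ at $v_k$, we find
$$g(q_i,q_j)=0\,,\qquad g(q_k,q_k)=-4D_k\,,$$
with $(D_1,D_2,D_3)=\ell^2\,(1-m,\,-m(1-m),\,m)$. Differentiating the relations $Z(v_i)=0$ gives
\begin{equation}\label{eq:roots}
\dot v_i=-\dot p(v_i)/Z'(v_i)\,,\qquad\text{that is,}\qquad\dot p=\sum_iF(v_i)\,\dot v_i\,\pi_i\,.
\end{equation}

\begin{lemma}\label{lem:hessian}
The entries $H_{ij}=\Theta''(q_i,q_j)$ satisfy
\begin{gather}
H_{ij}=[b'\pi_k]-[b''R]\,,\qquad H_{kk}=[b\,(v-v_k)]+[b''R]\,,\label{eq:H}\\
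(v_i-v_k)H_{jj}+(v_j-v_k)H_{ii}=-3[b\pi_k]+\big[\big(2b'+(v_i+v_j-2v_k)b''\big)R\big]\,.\label{eq:gap}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:bracket}, both sides depend continuously on $(f,\kappa)$ in the $C^\infty$ topology, so we may assume that $f$ and $\kappa$ are polynomials. Then $\Theta'(p)q=\frac12\oint q\sqrt{2\kappa/Z}\,\dif v$, on a fixed complex contour closely surrounding the segment from $v_2$ to $v_3$. Hence
\begin{equation}\label{eq:contour}
\Theta''(q,r)=-\frac18\oint qr\,b\,R^{-3/2}\,\dif v\,.
\end{equation}
From $R'=-(\pi_1+\pi_2+\pi_3)$ and $\pi_i\pi_j=-(v-v_k)R$ we get $q_k=-R'-2\pi_k$ and
\begin{align*}
q_iq_j&=\pi_k^2-(\pi_i-\pi_j)^2=q_kR'-2q_k'R\,,\\
q_k^2&=(R')^2-4\pi_k(\pi_i+\pi_j)=(R')^2-2RR''-4(v-v_k)R\,.
\end{align*}
In other words,
\begin{align*}
q_iq_jR^{-3/2}&=4(R^{1/2})''+4(\pi_kR^{-1/2})'\,,\\
q_k^2R^{-3/2}&=-4(R^{1/2})''-4(v-v_k)R^{-1/2}\,.
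\end{align*}
Integrating by parts in \eqref{eq:contour} gives \eqref{eq:H}. Then \eqref{eq:gap} follows from $[bR']=-2[b'R]$ and
$$(v_i-v_k)(v-v_j)+(v_j-v_k)(v-v_i)=-R'-3\pi_k\,.$$
\end{proof}

\subsection{Scaling}\label{ss:scaling}

Given $v_s$ near $v_*$ and a small $\eps>0$, let $\lambda=|f'''(v_s)|\eps$ and
$$v=v_s+\eps\hat v\,,\qquad Z=\lambda\eps^2\hat Z\,,\qquad\kappa=\kappa(v_s)\hat\kappa\,,\qquad\tau=\lambda\hat\tau\,,\qquad\hat\beta=\lambda\beta\,.$$
We split $\hat Z=\hat f+\hat p$ in such a way that $\hat f=-\hat v^3/6+\OO(\hat v^4)$ at the origin. Then $p''=-f''(v_s)+\lambda\hat p''$, and \eqref{eq:pencil} keeps its form, with
\begin{equation}\label{eq:beta}
\hat\beta=\frac{\beta_0}{1-4\beta_0\hat p''}\,,\qquad\beta_0=0\ \text{ if }N=1\,,\qquad\beta_0=\frac{\lambda}{4f''(v_s)}\ \text{ if }N=2\,.
\end{equation}
In both cases, solving the definition of $\tau$ for $\sigma$ gives
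\begin{equation}\label{eq:sigma}
\sigma=a(v_s)+a'(v_s)\,\eps\,\hat\sigma\,,\qquad\hat\sigma=\frac{2\hat p''}{1+\sqrt{1-4\beta_0\hat p''}}-\frac{\hat\tau}{\sqrt{1-4\beta_0\hat p''}}\,.
\end{equation}

We now drop all hats except on $\hat\sigma$. A \emph{normalized family} is a triple $(f,\kappa,\beta_0)$, with $f$ and $\kappa$ defined for $|v|\leq10$, that depends smoothly on a finite-dimensional parameter $\zeta$ and equals $(-v^3/6,1,0)$ at $\zeta=0$. The coefficient $\beta$ is given by the first formula in \eqref{eq:beta}. The scaling above produces such a family, with $\zeta=(\eps,v_s-v_*)$. We work for small $\zeta$, in the region
\begin{equation}\label{eq:region}
|v_1|\leq3\,,\qquad1\leq\ell\leq3\,,\qquad0\leq m\leq1\,.
\end{equation}
At $\zeta=0$, which is the KdV equation, $F=1/6$ and $b=12y$ is constant.

\subsection{Characteristic fields up to the edges}

\begin{notation}
Let $\mathbf z=(v_1,\ell,\zeta)$. We denote by $\A$ the set of functions $A(m,\mathbf z)$ such that each $\partial_{\mathbf z}^\alpha A$ is continuous on \eqref{eq:region}, is $C^1$ in $m$ for $m<1$, and satisfies $|\partial_m\partial^\alpha_{\mathbf z}A|\leq C_\alpha L(m)$. The larger set $\A'$ is defined likewise with the bound $C_\alpha(1-m)^{-1}L(m)^{-2}$.
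\end{notation}

Both bounds are integrable on $(0,1)$. A smooth function of finitely many elements of $\A$, or of $\A'$, belongs to the same set. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:edge}
If $\phi$ is a smooth function of $(t,m,\mathbf z)$, then
$$[\phi\,(v-v_1)]\,,\quad[\phi\,(v-v_2)]/m\,,\quad(1-m)[\phi]\ \in\ \A\,,\qquad\qquad1/\Xi\,,\quad[\phi]/\Xi\ \in\ \A'\,.$$
Moreover $(1-m)\,\Xi\,\A'\subset\A$.
\end{lemma}

\begin{proposition}\label{prop:fields}
Consider a normalized family. For $\zeta$ small, uniformly in \eqref{eq:region} with $0<m<1$, there are exactly three values $\tau_1<0<\tau_2<\tau_3$ of $\tau$ for which \eqref{eq:pencil} has a solution with $\dot p\neq0$ and $|\vartheta|\leq1$. For $\tau=\tau_i$ the solutions are the multiples of
$$q_i+x_jq_j+x_kq_k\,,\qquad x_j,\,x_k=\OO(|\zeta|)\,.$$
The value $\tau_3$ is bounded away from zero. For $i=2$, the functions $\tau_2$, $x_1/m$ and $x_3$ belong to $\A$, and $\tau_2=0$ at $m=1$.
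\end{proposition}

\begin{proof}
We first treat $\vartheta\in[-1,1]$ as a free parameter, and write $\CC=\A+\vartheta\A'$.

\emph{Size of the entries.} Let $M_i=[y\,(v-v_i)]$. For all $i,j$, equal or not,
$$\B_{ij}:=\B(q_i,q_j)=H_{ij}-4\beta\,[y\,(v-v_i)(v-v_j)]+4\beta\vartheta\,M_iM_j/\Xi\,.$$
Since $v-v_3=-m\ell t$, Lemma~\ref{lem:edge} shows that $[\phi\pi_2]$ and $[\phi\pi_3]$ lie in $m\A$, and that $[\phi\pi_1]$ and $[\phi R]$ lie in $m^2\A$. It also gives
$$M_1\in\A\,,\qquad M_2,\ (1-m)M_3\in m\A\,,\qquad M_3/\Xi\in m\A'\,.$$
By \eqref{eq:H} we infer that
\begin{gather*}
\B_{11}\in\CC\,,\qquad\B_{12},\ \B_{13},\ \B_{22},\ (1-m)\B_{33}\in m\CC\,,\qquad\B_{23}\in m^2\CC\,,\\
\B_{33}/(m\Xi)\in\A'+\vartheta\A'\,.
\end{gather*}
Let $E_k=(v_i-v_k)\B_{jj}+(v_j-v_k)\B_{ii}$. Since $v_2-v_1=(1-m)\ell$ and $v_3-v_2=m\ell$, we have $E_2,E_3\in m\CC$. Furthermore $E_1\in m^2\CC$. For the part of $E_1$ that comes from $H$, this is \eqref{eq:gap}. The other terms contain either $v-v_2$ twice, or $v-v_3$ twice and a factor $1-m$.

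At $\zeta=0$ the off-diagonal entries vanish, $\B_{ii}=b[v-v_i]$ and $E_k=-3b[\pi_k]$. The integrands have constant signs, and $[t]\geq\frac12[1]$. Therefore
$$\B_{11}\,,\quad\B_{22}/m\,,\quad-\B_{33}/(m\Xi)\,,\quad|E_1|/m^2\,,\quad|E_2|/m\,,\quad|E_3|/m$$
are bounded below by a positive constant, at $\zeta=0$ and hence for small $\zeta$. On the other hand $\B_{12}/m$, $\B_{13}/m$ and $\B_{23}/m^2$ are $\OO(|\zeta|)$.

\emph{Eigenvectors.} Fix $i$ and look for $\dot p=q_i+x_jq_j+x_kq_k$. With $S_l=\B(\dot p,q_l)$, the equations are $\tau S_i=-4\Xi D_i$, $\tau S_j=-4\Xi D_jx_j$ and $\tau S_k=-4\Xi D_kx_k$. If $S_i\neq0$, the first one defines $\tau$. The second becomes $(v_i-v_k)S_j+(v_j-v_k)x_jS_i=0$, that is,
\begin{equation}\label{eq:riccati}
E_kx_j+(v_i-v_k)(\B_{ij}+\B_{jk}x_k)+(v_j-v_k)\,x_j\,(\B_{ij}x_j+\B_{ik}x_k)=0\,,
\end{equation}
and the third is obtained by exchanging $j$ and $k$.

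If $i=1$, we take $X=(x_2,x_3)$ as unknown and divide \eqref{eq:riccati} by $E_k$. If $i=2$ or $3$, we take $X=(x_1/m,x_{5-i})$. We divide the equation with $k=1$ by $E_1$. We divide the equation with $j=1$ by $mE_k$, noting that $v_i-v_k=\pm m\ell$ in it. In all cases the system becomes $X=\mathcal N(X)$, with $\mathcal N$ polynomial. By the first step, the coefficients of $\mathcal N$ are $\OO(|\zeta|)$ and are smooth functions of elements of $\CC$. Thus $\mathcal N$ is a contraction of the unit ball. Its fixed point is $\OO(|\zeta|)$ and depends smoothly on the coefficients.

For this solution $S_1-\B_{11}=\OO(m|\zeta|)$ if $i=1$, and $S_i-\B_{ii}=\OO(m^2|\zeta|)$ otherwise. Hence $S_i\neq0$ and
$$\tau_1=-(1-m)\,\Xi\,T_1\,,\qquad\tau_2=(1-m)\,\Xi\,T_2\,,\qquad\tau_3=T_3\,.$$
Here the $T_i$ lie between two positive constants and have bounded derivatives in $\vartheta$, and $T_2$ is a smooth function of elements of $\CC$. The three eigenvectors are independent. Each eigenspace is a line, for otherwise the fixed point would not be isolated. So the $\tau_i$ are distinct, and there are no other eigenvalues since $\dim\mathcal P=3$ and $g$ is nondegenerate.

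\emph{The equation for $\vartheta$.} For each $i$, the map $\vartheta\mapsto\beta\tau_i/(1+\beta\tau_i)$ is a contraction of $[-1,1]$, because $\beta=\OO(|\zeta|)$. The three resulting values of $\tau$ are still distinct, since $\tau$ determines $\vartheta$. The inequality $\tau_2<\tau_3$ holds near $m=1$, hence everywhere.

For $i=2$ we write $\vartheta=(1-m)\Xi\vartheta_1$. By the last assertion of Lemma~\ref{lem:edge}, the elements of $\CC$ become elements of $\A+\vartheta_1\A$. The equation now reads $\vartheta_1=\beta T_2/(1+\beta(1-m)\Xi T_2)$. By the implicit function theorem $\vartheta_1$ is a smooth function of finitely many elements of $\A$. So are $X$ and $\tau_2$.
\end{proof}

\section{Proof of existence and non-exactness results}\label{s:proofs}

\subsection{Existence and uniqueness}\label{ss:existence}

Consider a normalized family. By \eqref{eq:roots}, the second field of Proposition~\ref{prop:fields} is
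\begin{equation}\label{eq:field}
F(v_1)\dot v_1=1-x_1+x_3\,,\quad F(v_2)\dot v_2=-1+x_1+x_3\,,\quad F(v_3)\dot v_3=1+x_1-x_3\,.
\end{equation}
Along it $\dot m=12/\ell+\OO(|\zeta|)>0$. Taking $m$ as independent variable, we obtain
\begin{equation}\label{eq:ode}
\frac{\dif}{\dif m}(v_1,\ell)=\Phi(m,v_1,\ell,\zeta)\,,\qquad\Phi\in\A\times\A\,,\qquad\Phi|_{\zeta=0}=(\ell/2,0)\,.
\end{equation}
This ODE is regular on the closed interval $0\leq m\leq1$: its right-hand side is continuous, together with all its derivatives in $(v_1,\ell,\zeta)$. We solve it backwards from $(v_1,\ell)=(0,\ell_1)$ at $m=1$, with $\ell_1$ near $2$. The double root reached at $m=0$ is a smooth function of $(\ell_1,\zeta)$, equal to $\ell_1/2$ at $\zeta=0$. It therefore equals $1$ for a unique $\ell_1=\ell_1(\zeta)$ near $2$. We call the resulting curve the \emph{normalized shock}. It depends smoothly on $\zeta$, and at $\zeta=0$ it is the solution of \cite{GP},
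\begin{equation}\label{eq:GP}
(v_1,v_2,v_3)=(m-1,\,1-m,\,1+m)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We apply this construction to the family of Section~\ref{ss:scaling}.

\emph{Monotonicity of the speed.} By \eqref{eq:sigma} and Proposition~\ref{prop:fields}, $\hat\sigma\in\A$. On \eqref{eq:GP} we have $c=(1+m)/3$, and $\Xi$ is a constant multiple of $L(m)$. Hence \eqref{eq:waves} gives $\hat\sigma=\frac13(1+m-L/L')$ for $\eps=0$, with values $-1$ at $m=0$ and $\frac23$ at $m=1$. By definition of $\A$, we thus have along the normalized shock
\begin{equation}\label{eq:monotone}
\frac{\dif\hat\sigma}{\dif m}=L(m)\left(\frac{L''(m)}{3L'(m)^2}+\OO(\eps)\right)\,.
\end{equation}
The ratio $L''/(L')^2$ is bounded below by a positive constant, see the Appendix. So $\sigma$ is a regular parameter of the curve. When $N=2$ we recover $\bar u$ from $\dif\bar u=-\sigma\,\dif\bar v$. Since $\bar v\in\A'$, this integral converges at both edges and is smooth in $(v_s,\eps)$. By Lemma~\ref{lem:pencil} we have a solution of the modulated equations.

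\emph{Edges.} At $m=1$ we have $\tau_2=0$, that is, $\sigma=c$. At $m=0$ we have $x_1=0$, so that $\dot v_2+\dot v_3=0$ and $\dot v_1\neq0$ by \eqref{eq:field}. Near this edge $k=2\pi/\Xi$ and $c$ are smooth functions of the roots, symmetric in $(v_2,v_3)$. Their derivatives along the curve at $m=0$ are thus obtained by moving the simple root alone, and $\dot k\neq0$. Equation \eqref{eq:waves}, which reads $\sigma\dot k=(kc)^\cdot$, then says that $\sigma$ is the group velocity.

\emph{Uniqueness.} Consider a dispersive shock whose roots stay in a small interval $J$. If $N=2$, both edge speeds are positive, hence so is $\sigma$. Each wave of the shock can be scaled to $v_1=0$, $\ell=2$. By Lemma~\ref{lem:pencil} and Proposition~\ref{prop:fields}, $\tau$ is one of the $\tau_i$ at each point, and the index $i$ is constant by continuity. It is not $3$, because $\tau\to0$ at the soliton edge. It is not $1$, because the group velocity corresponds to $\tau=2\kappa K>0$. So the shock follows the second field.

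Let us scale it about $v_s$ by $\eps'=(n_s-v_s)/2$. It then coincides with the solution of \eqref{eq:ode} for which $\ell_1=2$, whence $\eps=\eps'(1+\OO(\eps'))>0$. If we scale it by $\eps$ instead, it has $\ell_1$ near $2$ and reaches the double root $1$. It is therefore the normalized shock.
\end{proof}

\subsection{Edge speeds}

We begin by writing \eqref{eq:El} in terms of the simple root $n$. Let $\Lambda=QF$. From $Z=-(v-w)^2(v-n)F$ we get
$$\kappa(w)K=2(w-n)F(w)\,,\qquad f'''(w)=-6\big(F(w)+(w-n)F'(w)\big)\,.$$
Along a solution of \eqref{eq:El} parametrized by $w$, differentiating $Z(w)=Z'(w)=0$ and $p''=-f''-\kappa K$ yields
$$\dot p(w)=0\,,\qquad\dot p'(w)=\kappa K\,,\qquad\dot p''=-\chi\,(f'''+\kappa'K)\,.$$
Since $\dot n=-\dot p(n)/Z'(n)$, \eqref{eq:El} becomes
\begin{equation}\label{eq:Eln}
\begin{gathered}
Q(w)F(n)\,\frac{\dif n}{\dif w}=-2\Lambda(w)+3\chi\,\big(\Lambda(w)+(w-n)\Lambda'(w)\big)\,,\\
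1/\chi=2+\sqrt{1-8\beta(w-n)F(w)}\,.
\end{gathered}
\end{equation}
This holds for both values of $N$ and is invariant under the scaling.

For a normalized family, let $n_h^\fit$ be the value at $w=1$ of the solution of \eqref{eq:Eln} with $n(0)=0$. Let $n_s^\fit$ be the value at $w=0$ of the solution with $n(1)=1$. We compare them with the simple roots at the edges of the normalized shock through
$$\DD(\zeta):=\big(n_h-n_h^\fit,\ n_s-n_s^\fit\big)\,,$$
which is a smooth function of $\zeta$.

\begin{lemma}\label{lem:exact}
If $\beta_0=0$, and $Q$ and $Qf$ are polynomials of degrees at most two and four, then $\DD=0$.
\end{lemma}

\begin{proof}
As $R\Lambda=QZ$ is a polynomial of degree at most four, $\Lambda=\Lambda(0)(1-\alpha v)$ for some small $\alpha$. Moreover $b=2\sqrt2\,\Lambda^{-3/2}$. Let
$$v=\frac{\tilde v}{1+\alpha\tilde v}\,,\qquad\tilde q(\tilde v)=(1+\alpha\tilde v)^2q(v)\,,\qquad\tilde R(\tilde v)=(1+\alpha\tilde v)^4(R\Lambda)(v)\,.$$
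The map $q\mapsto\tilde q$ preserves discriminants, hence $g$. The polynomial $\tilde R$ is cubic, and
$$qr\,(R\Lambda)^{-3/2}\,\dif v=\tilde q\tilde r\,\tilde R^{-3/2}\,\dif\tilde v\,.$$
This brings \eqref{eq:contour} to the case of a constant $b$. By the computation in Lemma~\ref{lem:hessian}, both $g$ and $\Theta''$ are diagonal in the basis built on the roots of $\tilde R$.

Up to a factor, the second element of this basis is characterized by the values $(-1,1,-1)$ of $\tilde q/\tilde R'$ at the three roots. At a root we have $\tilde q/\tilde R'=q/(QZ')$. By \eqref{eq:roots}, the vector
$$(\dot v_1,\dot v_2,\dot v_3)=\big(Q(v_1),-Q(v_2),Q(v_3)\big)$$
is thus characteristic. Being close to $(1,-1,1)$, it spans the second field. If $\Psi'=1/Q$, it follows that $\Psi(v_1)+\Psi(v_2)$ and $\Psi(v_2)+\Psi(v_3)$ are constant along the shock. Hence
$$\Psi(n_h)+\Psi(1)=2\Psi(0)\,,\qquad\Psi(n_s)+\Psi(0)=2\Psi(1)\,.$$
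On the other hand, since $\Lambda$ is affine and $\chi=1/3$, \eqref{eq:Eln} reduces to $\dif n/\dif w=-Q(n)/Q(w)$. So $\Psi(n)+\Psi(w)$ is constant, and the fitted roots satisfy the same two relations.
\end{proof}

\begin{lemma}\label{lem:variation}
For the family $f=-v^3/6$, $\kappa=(1+\eta v^2)^2$, with $\zeta=(\eta,\beta_0)$, we have
$$\DD=-\Big(\tfrac{32}9(1-3I_h),\ \tfrac{16}9(1-6I_s)\Big)\,\eta+\OO(|\zeta|^2)\,.$$
\end{lemma}

\begin{proof}
We compute modulo $\OO(|\zeta|^2)$. The remainders are uniform in $m$ by Proposition~\ref{prop:fields}. Here $F=1/6$, $y=\sqrt{12}\,(1+\eta v^2)$, $b=12y$ and $\vartheta=\OO(|\zeta|)$. For $\{j,k\}=\{1,3\}$, \eqref{eq:H} and $R=-(v-v_k)\pi_k$ give
$$\B_{2j}=\sqrt{12}\,\big(24\eta\,[(2v-v_k)\pi_k]-4\beta_0[\pi_k]\big)\,,$$
while $E_k=-36\sqrt{12}\,[\pi_k]$ at $\zeta=0$. By \eqref{eq:riccati},
$$x_j=(v_2-v_k)\left(\frac{2\eta}3\,\frac{[(2v-v_k)\pi_k]}{[\pi_k]}-\frac{\beta_0}9\right)\,.$$
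We may evaluate this on \eqref{eq:GP}, where $v=1+m-2mt$. Since $[t\pi_1]/[\pi_1]=t_h$ and $[t\pi_3]/[\pi_3]=t_s$, we obtain
\begin{align*}
x_3&=(1-m)\big(\tfrac43\eta\,(3+m-4mt_h)-\tfrac29\beta_0\big)\,,\\
x_1&=-m\big(\tfrac43\eta\,(1+m-4mt_s)-\tfrac29\beta_0\big)\,.
\end{align*}
By \eqref{eq:field}, $\dif(v_1+v_2)/\dif m=2x_3$ and $\dif(v_2+v_3)/\dif m=2x_1$. As $m$ goes from $0$ to $1$, the sum $v_1+v_2$ goes from $n_h+1$ to $0$, and $v_2+v_3$ goes from $2$ to $n_s$. Therefore
\begin{equation}\label{eq:true}
n_h=-1-\tfrac83\big(\tfrac53-4I_h\big)\eta+\tfrac29\beta_0\,,\qquad n_s=2-\tfrac83\big(\tfrac56-4I_s\big)\eta+\tfrac29\beta_0\,.
\end{equation}
As for \eqref{eq:Eln}, it reads
$$\frac{\dif n}{\dif w}=-1+(w-n)\big(\tfrac29\beta_0-\tfrac43\eta w\big)\,.$$
Integrating along the unperturbed solutions $n=-w$ and $n=2-w$, we find
$$n_h^\fit=-1-\tfrac89\eta+\tfrac29\beta_0\,,\qquad n_s^\fit=2-\tfrac49\eta+\tfrac29\beta_0\,.$$
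The lemma follows by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speeds}]
In the original variables, the true and the fitted speeds are the same smooth functions of $(w,n)$, namely $c+2K\partial_Kc$ at the harmonic edge and $c$ at the soliton edge. For both values of $N$, their derivatives in $n$ at $n=w$ are $a'(w)$ and $a'(w)/3$. Hence, for the family of Section~\ref{ss:scaling},
\begin{equation}\label{eq:link}
\sigma_h-\sigma_h^\fit=a'(v_s)\,\eps\,\DD_1\,(1+\OO(\eps))\,,\qquad\sigma_s-\sigma_s^\fit=\tfrac13a'(v_s)\,\eps\,\DD_2\,(1+\OO(\eps))\,.
\end{equation}
With Lemma~\ref{lem:exact} this proves the last item of the theorem.

In general we compare the equation with one covered by Lemma~\ref{lem:exact}. Let $Q^\circ$ be the polynomial of degree at most two that has the same value and slope as $Q$ at $v_s$ and satisfies $(Q^\circ f)^{(5)}(v_s)=0$. Then $(Q^\circ)''=Q''-Q\Omega/10$ at $v_s$. Let $P$ be the Taylor polynomial of order four of $Q^\circ f$ at $v_s$, and set $f^\circ=P/Q^\circ$, $\kappa^\circ=(Q^\circ)^{-3}$. This pair is determined by $f$, $\kappa(v_s)$ and $\kappa'(v_s)$, and
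\begin{align*}
f&=f^\circ+\OO(|v-v_s|^6)\,,\\
\kappa&=\kappa^\circ\,\big(1-\tfrac3{40}\Omega(v_s)(v-v_s)^2\big)^2+\OO(|v-v_s|^3)\,.
\end{align*}
Denote scaled functions by a subscript $\eps$. We have
$$f_\eps=f^\circ_\eps+\varrho\,\phi_\eps\,,\qquad\kappa_\eps=\kappa^\circ_\eps\,(1+\eta v^2)^2+\varrho\,\psi_\eps\,,$$
where $\eta=-\frac3{40}\Omega(v_s)\eps^2$, $\varrho=\eps^3$, and $\phi_\eps$, $\psi_\eps$ are smooth in $(v,\eps)$.

We regard the right-hand sides as a normalized family with four independent parameters $\zeta=(\eps,\beta_0,\eta,\varrho)$. By Lemma~\ref{lem:exact}, $\DD(\eps,0,0,0)=0$. By Lemma~\ref{lem:variation}, $\partial_{\beta_0}\DD(0)=0$. At the actual values of the parameters, where $\beta_0$ is a multiple of $\eps$, Taylor's formula gives
$$\DD=\eta\,\partial_\eta\DD(0)+\eps\beta_0\,\partial_\eps\partial_{\beta_0}\DD(0)+\tfrac12\beta_0^2\,\partial^2_{\beta_0}\DD(0)+\OO(\eps^3)\,.$$
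By Lemma~\ref{lem:variation} the first term equals $(\gamma_h,3\gamma_s)\,\Omega(v_s)\,\eps^2$. The next two vanish if $N=1$, and depend only on $(f^\circ,\kappa^\circ)$ if $N=2$. We conclude by \eqref{eq:link}.
\end{proof}

\begin{remark}
The error at the soliton edge is not removed by replacing \eqref{eq:El} with the true soliton limit of the modulated equations \cite{BMR21,CEGHS}. For $N=1$, the simple waves of that limit satisfy
$$\frac{\dif}{\dif w}\int_{\mathbb R}\tfrac12(v-w)^2\,\dif x=-\int_{\mathbb R}(v-w)\,\dif x\,,$$
where $v$ is the solitary wave with endstate $w$ and height $\ell=n-w$. For the family of Lemma~\ref{lem:variation}, and up to a common constant factor,
$$\int_{\mathbb R}(v-w)^j\,\dif x=\ell^{j-1/2}\int_0^1\frac{t^{j-1}\big(1+\eta(w+\ell t)^2\big)}{\sqrt{1-t}}\,\dif t\,.$$
This gives $\dif\ell/\dif w=-2+\eta(\frac43w\ell+\frac{16}{15}\ell^2)+\OO(\eta^2)$. Starting from $\ell(1)=0$, one would predict $n_s=2-\frac{28}{15}\eta+\OO(\eta^2)$. By \eqref{eq:true} and $I_s\geq\frac1{15}$, the true coefficient of $-\eta$ is at most $\frac{68}{45}<\frac{28}{15}$.
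\end{remark}

\subsection{Jump of the Riemann invariant}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
We work in the original variables. The functions $a$, $f$, $\kappa$ and their derivatives are evaluated at $\bar v$, except inside averages. Integrals run along the shock from the soliton edge to the harmonic edge. Let
$$\Pi=-Z'(\bar v)\,,\qquad Z_0=Z(\bar v)\,,\qquad G=\av{\kappa v_x^2}=2\av Z\,,\qquad Y=(c^2-a^2)V\,.$$
These quantities and $V$ vanish at both edges. By the scaling and Lemma~\ref{lem:edge}, $\bar v-v_s$, $c-a$ and $\sigma-a$ are in $\eps\A'$, $V$ and $\Pi$ are in $\eps^2\A'$, and $Z_0$, $G$, $Y$ are in $\eps^3\A'$. This bounds their total variations as well as their values. For a differential form, $\OO(\eps^j)$ refers to the integral of its absolute value.

\emph{Step 1: relations between averages.} By \eqref{eq:profile}, $Z'(v)=\kappa v_{xx}+\frac12\kappa'v_x^2$. Hence
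$$\av{Z'}=-\tfrac12\av{\kappa'v_x^2}\,,\qquad\av{(v-\bar v)Z'}=-G+\OO(\eps^4)\,.$$
Let $T=\av{(v-\bar v)^3}$, $\alpha=a'/a$, $\nu=f^{(4)}/f'''$ and $\varkappa=\kappa'/\kappa$. Expanding $Z$ about $\bar v$ in these two identities and in $\av Z=G/2$, we get modulo $\OO(\eps^4)$
\begin{gather*}
-\Pi+\tfrac12f'''V+\tfrac16f^{(4)}T=-\tfrac12\varkappa G\,,\\
-Y+\tfrac12f'''T=-G\,,\qquad Z_0-\tfrac12Y+\tfrac16f'''T=\tfrac12G\,.
\end{gather*}
Since $f'''=2aa'$, it follows that, modulo $\OO(\eps^4)$,
\begin{equation}\label{eq:virial}
Z_0=\tfrac16Y+\tfrac56G\,,\qquad\Pi=aa'V+\tfrac\nu3(Y-G)+\tfrac\varkappa2G\,.
\end{equation}
In particular $(\Pi-aa'V)/\eps^2$ is an element of $\A'$ that vanishes at $\eps=0$. Therefore $\dif\Pi=aa'\,\dif V+\OO(\eps^3)$.

\emph{Step 2: exact balance laws.} Let $\rho=u_s-\bar u-\int_{v_s}^{\bar v}a$. We must compute $-\rho_h$, where $\rho_h$ is the value of $\rho$ at the harmonic edge. We have $\dif\rho=(\sigma-a)\,\dif\bar v$ and $\dif Z_0=(\dif p)(\bar v)-\Pi\,\dif\bar v$. So \eqref{eq:mod2} reads
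\begin{equation}\label{eq:balance}
(\sigma+a)\,\dif\rho=\dif\Pi\,,\qquad\sigma\,\dif(cV)=\Pi\,\dif\bar v+\dif(c^2V+Z_0)\,.
\end{equation}
Since $G=\Theta/\Xi$, \eqref{eq:action} and \eqref{eq:waves} give
$$\sigma\,\dif G-\dif(cG)=(\sigma-c)\big((\dif p)(\bar v)-cV\dif c\big)\,,$$
while \eqref{eq:mod2} gives
$$\sigma\,\dif(c^2V)-\dif(c^3V)=c\,(\dif p)(\bar v)+(\sigma-c)\,cV\dif c\,.$$
Their sum is the balance of energy
\begin{equation}\label{eq:energy}
\sigma\,\dif W=\sigma\Pi\,\dif\bar v+\dif(c^3V+cG)\,,\qquad W:=c^2V+G-Z_0\,.
\end{equation}

\emph{Step 3: the value of $\rho$ inside the fan.} By the first equation in \eqref{eq:balance} and Step 1,
\begin{align*}
\dif\Big(\rho-\frac\Pi{c+a}\Big)&=\frac{(c-\sigma)\,\dif\Pi}{(\sigma+a)(c+a)}+\frac{\Pi\,\dif(c+a)}{(c+a)^2}\\
&=\frac{a'}{4a}\big((c-\sigma)\,\dif V+V\dif(c+a)\big)+\OO(\eps^4)\,.
\end{align*}
By the second one, $\dif Z_0=-a\big((c-\sigma)\,\dif V+V\dif(c+a)\big)+\OO(\eps^4)$. Integrating from the soliton edge, we get
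$$\rho=\frac\Pi{c+a}-\frac{a'}{4a^2}Z_0+\OO(\eps^4)\,.$$
In particular $\rho_h=\OO(\eps^4)$. Inserting \eqref{eq:virial},
\begin{equation}\label{eq:rho}
\rho=\frac{a'}2V+\frac{\nu-\alpha}{6a}\,Y+\frac1a\Big(\frac\varkappa4-\frac\nu6-\frac{5\alpha}{24}\Big)G+\OO(\eps^4)\,.
\end{equation}

\emph{Step 4: gain of one order.} Let $\varphi=a^{-1/2}$, so that $a'\varphi=-2a\varphi'$. By \eqref{eq:balance},
$$\sigma\,\dif(\varphi\rho)+\dif(a\varphi\rho)=\varphi\,\dif\Pi+\varphi'\rho\,\dif\rho\,.$$
We have $\int\varphi'\rho\,\dif\rho=\frac12\varphi'(v_s)\rho_h^2+\OO(\eps^5)=\OO(\eps^5)$. Integrating by parts, we thus find
$$2\sqrt{a(v_s)}\,\rho_h=\int\varphi\rho\,\dif\sigma-\int\varphi'\,\Pi\,\dif\bar v+\OO(\eps^5)\,.$$
Likewise $\int(\sigma-a)\Pi\,\dif\bar v=\int\Pi\,\dif\Pi/(\sigma+a)=\OO(\eps^5)$, so that \eqref{eq:balance} and \eqref{eq:energy} yield
$$\int cV\,\dif\sigma=-\int\Pi\,\dif\bar v\,,\qquad\int W\,\dif\sigma=-\int a\,\Pi\,\dif\bar v+\OO(\eps^5)\,.$$
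Since $a'\neq0$, there are constants $A$ and $B$ such that $\varphi'=A+Ba+\OO(\eps^2)$ along the shock. Explicitly, $B$ is the value at $v_s$ of
$$\frac{\varphi''}{a'}=\frac\varphi a\Big(\frac{5\alpha}4-\frac\nu2\Big)\,.$$
Consequently
\begin{equation}\label{eq:final}
2\sqrt{a(v_s)}\,\rho_h=\int(\varphi\rho+A\,cV+BW)\,\dif\sigma+\OO(\eps^5)\,.
\end{equation}

\emph{Step 5: conclusion.} Modulo $\OO(\eps^4)$ we have $cV=aV+Y/(2a)$ and, by \eqref{eq:virial}, $W=a\,cV+\frac13Y+\frac16G$. Hence, to the same accuracy,
$$A\,cV+BW=-\frac{\alpha\varphi}2\Big(aV+\frac Y{2a}\Big)+\frac\varphi a\Big(\frac{5\alpha}4-\frac\nu2\Big)\Big(\frac Y3+\frac G6\Big)\,.$$
When we add $\varphi$ times \eqref{eq:rho}, the terms in $V$ and in $Y$ cancel. The integrand in \eqref{eq:final} reduces to $\varphi\,(\varkappa-\nu)G/(4a)+\OO(\eps^4)$. With coefficients now evaluated at $v_s$, this gives
$$-\rho_h=\frac{\nu-\varkappa}{8a^2}\int G\,\dif\sigma+\OO(\eps^5)\,.$$
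The last integral is computed to leading order on \eqref{eq:GP}, where $\hat Z=R/6$. We find
$$G=|f'''|\,\eps^3\left(\frac{4m^2}{3L(m)}\int_0^1\sqrt{t(1-t)(1-mt)}\,\dif t+\OO(\eps)\right)\,.$$
Here $m$ runs from $1$ to $0$, and $a'=f'''/(2a)<0$. So \eqref{eq:sigma} and \eqref{eq:monotone} give
$$\int G\,\dif\sigma=\frac{(f''')^2}{2a}\,\Gamma\,\eps^4+\OO(\eps^5)\,,$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GP}]
Denote the left and right states by subscripts $-$ and $+$. If $N=1$, then $a'>0$. We use a rarefaction wave if $v_-<v_+$, and Theorem~\ref{thm:existence} with $(v_h,v_s)=(v_-,v_+)$ if $v_->v_+$.

If $N=2$, then $a'<0$. A state $(v,u)$ is joined to $(v_+,u_+)$ by a right-going rarefaction wave if $v>v_+$, or by a dispersive shock if $v<v_+$, provided that it lies on a curve
$$u=u_++\int_v^{v_+}a+\OO(|v-v_+|^4)\,.$$
By Theorems~\ref{thm:existence} and~\ref{thm:jump}, this function is $C^1$ in $(v,v_+)$. By reflection, left-going waves issued from $(v_-,u_-)$ give a similar curve, with slope close to $a$ instead of $-a$. The two curves meet, by the implicit function theorem.
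\end{proof}

\appendix
\section*{Appendix: elementary facts on elliptic integrals}
\addcontentsline{toc}{section}{Appendix: elementary facts on elliptic integrals}

The functions $L$, $L'$ and $L''$ are positive and continuous on $[0,1)$, and $L(0)=4L'(0)$. As $m\to1$ we have the classical equivalents
$$L\sim-\tfrac12\ln(1-m)\,,\qquad L'\sim\frac1{2(1-m)}\,,\qquad L''\sim\frac1{2(1-m)^2}\,.$$
Hence $L''/(L')^2$ lies between two positive constants, $0<\Gamma<\infty$, and $1/L\in\A'$.

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
We have $v-v_1=\ell(1-mt)$ and $v-v_2=m\ell(1-t)$. By \eqref{eq:bracket}, each of the first three quantities is the integral against $\dif t/\sqrt{t(1-t)}$ of a smooth function times one of
$$\sqrt{1-mt}\,,\qquad\frac{1-t}{\sqrt{1-mt}}\,,\qquad\frac{1-m}{\sqrt{1-mt}}\,.$$
Both $1-t$ and $1-m$ are at most $1-mt$. These kernels are therefore bounded, and their derivatives in $m$ are $\OO((1-mt)^{-1/2})$. So the three quantities belong to $\A$.

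Writing $\phi=\phi|_{t=1}+(1-t)\phi_1$ with $\phi_1$ smooth, we get $[\phi]\in2\ell^{-1/2}\phi|_{t=1}L+\A$, hence $[\phi]/L\in\A'$. In particular $\Xi/L\in\A'$, and this function is bounded below because $y$ is. Therefore $1/\Xi$ and $[\phi]/\Xi$ belong to $\A'$.

Finally, $(1-m)\Xi$ belongs to $\A$, and it is $\OO((1-m)L)$ together with all its derivatives in $\mathbf z$. The last assertion follows from the Leibniz rule.
\end{proof}

\begin{proof}[Proof of \eqref{eq:bounds}]
Multiplying a weight by an increasing function increases the mean of $t$, and a decreasing factor lowers it. The weight defining $t_h$ is $\sqrt{t(1-t)}$ times an increasing function, and also $\sqrt t$ times a decreasing one. Hence $\frac12\leq t_h\leq\frac35$. The weight defining $t_s$ is $(1-t)/\sqrt t$ times an increasing function, and also $\sqrt{(1-t)/t}$ times a decreasing one. Hence $\frac15\leq t_s\leq\frac14$. It follows that $\frac1{12}\leq I_h\leq\frac1{10}$ and $\frac1{15}\leq I_s\leq\frac1{12}$, which gives the bounds on $\gamma_h$ and $\gamma_s$.
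\end{proof}

\end{document}
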